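# The fastest collapse of Josephson oscillations and the optimal transversal geometry of a bosonic junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The density oscillations in a bosonic Josephson junction collapse as the bosons fragment. Simulations with ten bosons have shown that a transversal double well can speed up this process, most strongly at one particular barrier height. How large can the effect be, and which geometry maximizes it? We solve this problem in the Rabi regime, over all transversal traps, static or driven, all initial transversal states, and all repulsive interactions of strength at most $U$. A bound valid for every particle number $N$ shows that a macroscopic loss of amplitude takes at least $(4/NU)[\ln N+O(1)]$. A symmetric double well with tunneling amplitude $NU/16$ attains this time, and thus beats the ordinary junction by a factor of order $\sqrt N/\ln N$. Conversely, every optimal protocol must, with non-vanishing probability, divide the bosons into two equal groups. We also obtain the large-$N$ collapse profile of the four-well junction in closed form.

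## I. Introduction

Interacting bosons that tunnel in a double well lose their coherence, and their density oscillations collapse and later revive [1]. At fixed mean-field interaction $g=NU$, the collapse takes a time of order $\sqrt N/g$.

Bhowmik and Alon [2] added a second double well across the junction. Their simulations for $N=10$ show that the transversal and longitudinal fragmentations interfere. They inferred that the interference hastens the loss of condensation, and that one geometry maximizes it. Asymmetric traps were treated in Ref. [3], again numerically and for ten bosons. These studies leave open how the effect scales with $N$, where the optimum lies in general, and whether a different trap could do better.

Several ingredients of an answer are known. Josephson oscillations of extended condensates have modulational instabilities and recurrences [4,5], and the slow modes of two coupled dimers were analyzed in Refs. [6,7]. Near an unstable point, mean-field theory fails after a time of order $\ln N$ [8], which has been described by averaging over classical trajectories [9]. Within the two-mode twist-and-turn model, the coupling that amplifies fluctuations fastest is known [10–12]. Counting arguments bound the depleted fraction by $e^{Ct}/N$ [13], and the time $\ln N/N$ is optimal, up to a constant factor, for creating cat states with all-to-all couplings [14]. To our knowledge, none of these works optimizes a junction over its transversal geometry.

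Here we carry out this optimization. We find the shortest collapse time with its sharp constant, exhibit a trap that attains it, and show that the structure of this trap is necessary.

## II. Theoretical setup

We keep two modes along the junction and leave the transversal coordinate $y$ unrestricted. Boson $i$ carries Pauli matrices $\boldsymbol\sigma_i$, with $\sigma^x_i=+1$ on the left and $-1$ on the right. With $\hbar=1$,

$$
H=-J\sum_i\sigma_i^z+\sum_i h_i(t)+\frac12\sum_{i<j}w_{ij}(1+\sigma_i^x\sigma_j^x). \tag{1}
$$

Here $h(t)$ is any transversal one-body Hamiltonian, on a lattice or in the continuum. The interaction $w_{ij}=w(y_i,y_j)$ is symmetric, and we assume only

$$
0\le w\le U,\qquad g=NU .
$$

The separable trap and Gaussian interaction of Ref. [2] take this form in the longitudinal two-mode approximation.

In the Rabi regime, $J$ is the fastest scale. We pass to the frame rotating with the first term of Eq. (1) and drop the terms oscillating at frequency $4J$:

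$$
\bar H=\sum_i h_i(t)+\frac14\sum_{i<j}w_{ij}\left(2+\boldsymbol\sigma_i\!\cdot\!\boldsymbol\sigma_j-\sigma_i^z\sigma_j^z\right). \tag{2}
$$

If $\|h\|\le E$, one integration by parts in Duhamel's formula bounds the norm error by a constant times $Ng[1+N(g+E)t]/J$. Thus Eq. (2) is the exact $J\to\infty$ limit. All theorems below concern $\bar H$, and $N\to\infty$ is taken at fixed $g$.

Initially, all bosons are on the left, in an arbitrary transversal state. The operator $M=\sum_i\sigma_i^z$ is conserved, with $\langle M^2\rangle=N$. The parity $\prod_i\sigma_i^x$ is conserved too. The survival probability on the left is therefore

$$
P(t)=\tfrac12+\tfrac12a(t)\cos 2Jt,\qquad a=1-\frac{2\langle D\rangle}{N},\qquad D=\sum_i\frac{1-\sigma_i^x}{2}. \tag{3}
$$

The one-body density matrix commutes with $\sigma^x$, and its two blocks carry the weights $(1\pm a)/2$. A loss of amplitude thus implies fragmentation.

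We define the collapse time $t_\delta$ as the first time at which $a=1-\delta$. The optimal time $T_\delta$ is the infimum of $t_\delta$ over all $h(t)$, all admissible $w$, and all initial transversal states.

We repeatedly use one inequality. Let $A_1,A_2,A_3$ be sums over the bosons of three operators obeying the Pauli algebra, and write $A_1=N-2D_1$. Since $A_1^2+A_2^2+A_3^2\le N(N+2)$,

$$
A_2^2+A_3^2\le 4ND_1+2N. \tag{4}
$$

## III. Preparation and properties of the initial state

The four-well junction of Ref. [2], in its lowest band, has two transversal sites $\tau^z=\pm1$, with

$$
h=-K\tau^x,\qquad w_{ij}=\frac U2(1+\tau_i^z\tau_j^z),\qquad k\equiv\frac{8K}{g}>0 .
$$

Raising the transversal barrier lowers $k$. We introduce

$$
X=\sum_i\tau_i^x,\quad Y=\sum_i\tau_i^y\sigma_i^z,\quad Z=\sum_i\tau_i^z\sigma_i^z,\quad Q=\sum_i\tau_i^z,\quad D_\perp=\frac{N-X}2 .
$$

Bose symmetry gives $w_{ij}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j=w_{ij}$. Up to a constant, Eq. (2) becomes

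$$
\bar H=2KD_\perp+\frac U{16}\left(3Q^2-Z^2-M^2\right). \tag{5}
$$

As in Ref. [2], the bosons start in the ground state of the left pair of wells, whose Hamiltonian is $2KD_\perp+UQ^2/4$. The trial state with $D_\perp=0$ shows that

$$
2K\langle D_\perp\rangle_0+\frac U4\langle Q^2\rangle_0\le\frac g4,\qquad\text{so}\qquad F\equiv\frac{\langle D_\perp\rangle_0}{N}\le\frac1{kN}. \tag{6}
$$

Here $F$ is the initial transversal fragmentation, i.e., the fraction of bosons in the ungerade orbital.

Two exactly solvable cases serve as references [1]. A single transversal well gives $a=\cos^{N-1}(Ut/2)$. Two decoupled wells with $N/2$ bosons each give $a=\cos^{N/2-1}(Ut/2)$. Both collapse in a time of order $\sqrt N/g$ and revive at $2\pi N/g$.

## IV. Out-of-equilibrium tunneling dynamics: A speed limit for all geometries

**Theorem 1.** *For every $N$, every $h(t)$, every $0\le w\le U$, and every initial transversal state,*

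$$
1-a(t)\le\frac2N\left[\sinh\frac{gt}8+\frac{gt}8+\frac12\right]^2 . \tag{7}
$$

*Proof.* Let $\ell_i$ move boson $i$ from right to left, so that $\sigma_i^z=\ell_i+\ell_i^\dagger$ and $D=\sum_i\ell_i^\dagger\ell_i$. For a number $c$, put $v_{ij}=w_{ij}-c$. Then

$$
\bar H=H_0-\frac c8M^2-\frac14(B+B^\dagger),\qquad B=\sum_{i<j}v_{ij}\ell_i\ell_j, \tag{8}
$$

where $H_0$ commutes with $D$. In particular, $H_0$ contains all the transversal motion.

Fix the transversal positions, and let $\psi_n$ be the component of the wave function with $D=n$. Regard the spin states as states of $N$ auxiliary bosonic modes $d_i$, each occupied at most once. On these states $B=\frac12\sum_{i,j}v_{ij}d_id_j$. The Cauchy–Schwarz inequality gives

$$
\begin{aligned}
|\langle\psi_n,B\psi_{n+2}\rangle|
&\le\frac12\Big(\sum_i\Big\|\sum_jv_{ij}d_j^\dagger\psi_n\Big\|^2\Big)^{1/2}\Big(\sum_i\|d_i\psi_{n+2}\|^2\Big)^{1/2}\\
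&\le\frac12\sqrt{(n\|v\|^2+\|v\|_2^2)(n+2)}\;\|\psi_n\|\,\|\psi_{n+2}\| .
\end{aligned} \tag{9}
$$

Here $\|v\|$ and $\|v\|_2$ are the operator and Hilbert–Schmidt norms of the $N\times N$ matrix $v$.

Now choose $c=U/2$, so that $\|v\|\le\|v\|_2\le g/2$. Since $M$ commutes with $\bar H$, the evolution factorizes exactly as $\Psi(t)=e^{iUM^2t/16}\Psi'(t)$. The state $\Psi'$ evolves under Eq. (8) without the $M^2$ term. For this state, Eq. (9) and a second use of Cauchy–Schwarz yield

$$
\frac{d\langle D\rangle}{dt}=\operatorname{Im}\langle B\rangle\le\frac g4\sqrt{\langle D\rangle(\langle D\rangle+1)} .
$$

Hence $\langle D\rangle\le\sinh^2(gt/8)$ in the state $\Psi'(t)$.

Next, follow the path $e^{iUM^2t'/16}\Psi'(t)$ for $0\le t'\le t$, and let $M_y=\sum_i\sigma_i^y$. Equation (4) and $\langle M^2\rangle=N$ give $\langle M_y^2\rangle\le4N(\langle D\rangle+\frac14)$. Therefore

$$
\left|\frac{d\langle D\rangle}{dt'}\right|=\frac U{16}\left|\langle\{M,M_y\}\rangle\right|\le\frac g4\sqrt{\langle D\rangle+\tfrac14}.
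$$

Along this path $\sqrt{\langle D\rangle+1/4}$ grows by at most $gt/8$, which proves Eq. (7). ∎

The constant matters. With $c=0$, the same estimate would give twice the growth rate. The uniform part of the interaction causes only slow phase diffusion, and removing it makes the bound sharp, as we show next.

## V. Analysis of the four-well junction

We return to Eq. (5) and the initial state of Sec. III. Define

$$
\Gamma=\frac g4\sqrt{k(1-k)}\quad(k<1),\qquad\Gamma=0\quad(k\ge1). \tag{10}
$$

This rate reaches its maximum $g/8$ at $k=1/2$, i.e., at $K=g/16$. The first result covers every barrier height, from the condensed to the fully fragmented state.

**Theorem 2.** *For all $N$, $k$, and $t$,*

$$
1-a(t)\le\frac2N(1+gt)^4e^{2\Gamma t}. \tag{11}
$$

*Moreover, $t_\delta$ is at least of order $\sqrt N/g$ if $k>1$ is fixed, or if the initial fragmentation $F$ stays above a positive constant.*

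The proof is in Appendix A. Between these two slow regimes, the dynamics can be solved at large $N$. We write $|{\pm},{\pm}\rangle$ for the joint eigenstates of $\tau^x$ and $\sigma^x$.

**Theorem 3.** *Fix $0<k<1$ and a real $s$, and let $t=(\ln N)/(2\Gamma)+s$. As $N\to\infty$, the one-body density matrix per particle converges to*

$$
(1-n)\,|{+},{+}\rangle\langle{+},{+}|\;+\;n\,|{-},{-}\rangle\langle{-},{-}| ,
$$

*and $a(t)\to1-2n$, where*

$$
n=(1-k)\,\Phi(\nu),\qquad\nu=\frac{e^{2\Gamma t}}{64k(1-k)^2N}, \tag{12}
$$

$$
\Phi(\nu)=\mathbb E\frac{4\nu\xi^2}{(1+\nu\xi^2)^2}
=\frac2\nu\left[(1+\nu)\sqrt{\frac\pi{2\nu}}\,e^{1/(2\nu)}\operatorname{erfc}\frac1{\sqrt{2\nu}}-1\right], \tag{13}
$$

*and $\xi$ is a standard Gaussian variable.*

The proof is in Appendix B. The mechanism is the transfer of pairs into the orbital $|{-},{-}\rangle$, which is excited both along and across the junction. The two fragmentations therefore grow together. The mean-field solution stays at $|{+},{+}\rangle$ forever, so the process has to be started by quantum fluctuations.

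## VI. The optimal geometry and the impact on the revival

**Theorem 4.** *For every $0<\delta<1$,*

$$
T_\delta=\frac4{NU}\left[\ln N+O(1)\right]. \tag{14}
$$

*For $\delta\le1/10$, the constant term is also determined up to $3\delta$:*

$$
\ln(2\delta N)-o(1)\le\frac{gT_\delta}4\le\ln(2\delta N)+3\delta+o(1). \tag{15}
$$

*The upper bound in Eq. (15) is achieved by the static four-well junction with $K=NU/16$.*

*Proof.* At $t=t_\delta$, Eq. (7) gives $e^{gt/8}\ge\sqrt{2\delta N}-gt/4-1$. This proves the lower bounds.

At $k=1/2$, Theorem 3 reads $1-a\to\Phi(\nu)$, with $\nu=e^{gt/4}/(8N)$. From $(1+x)^{-2}\ge1-2x$ we get $\Phi(\nu)\ge4\nu-24\nu^2$. For $\delta\le1/10$, this exceeds $\delta$ at $\nu=\delta e^{3\delta}/4$, which proves Eq. (15).

For larger $\delta$, keep $K=g/16$ until $t=(4/g)\ln N$, and then set $K=0$ for a fixed time $t'$. By Appendix B, the limiting state at the switch is a mixture of Bloch vectors $(\bar X,\bar Y,\bar Z)$, and $\bar Z$ has a probability density. At $K=0$, each vector precesses about the third axis with frequency $g\bar Z/4$. Thus

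$$
a\to\operatorname{Re}\,\mathbb E\left[(\bar X+i\bar Y)e^{-ig\bar Zt'/4}\right].
$$

By the Riemann–Lebesgue lemma, this is below $1-\delta$ for some $t'$ independent of $N$. ∎

By Eq. (11), a sequence of static four-well junctions can reach the leading term of Eq. (14) only if $k\to1/2$. The next result shows that the two-well structure itself is forced.

**Theorem 5.** *Let $w$ be a positive semidefinite kernel, as on-site and Gaussian interactions are. Consider any sequence of traps, protocols, and initial states with $t_\delta=[1+o(1)](4/g)\ln N$. For $\eta>0$, call a transversal configuration split if there are signs $\varepsilon_i=\pm1$ with*

$$
\Big|\sum_i\varepsilon_i\Big|\le\eta N,\qquad\sum_{i,j}\Big|w_{ij}-\frac U2(1+\varepsilon_i\varepsilon_j)\Big|\le\eta UN^2 .
$$

*For every $\eta$, the probability of a split configuration, averaged over $0\le t\le t_\delta$, is at least $\delta/2-o(1)$.*

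The proof is in Appendix C. On a lattice, a split configuration has two wells with nearly $N/2$ bosons each. Probability one cannot be required, because the initial state may contain a component that takes no part in the collapse.

These results refine the picture of Ref. [2] in two ways. First, at the optimum at most two bosons initially occupy the ungerade orbital on average, by Eq. (6). A macroscopically fragmented ground state is slow, by Theorem 2. At large $N$, the speed-up is therefore due to transversal tunneling. For $N=10$ these regimes overlap.

Second, the coupling of the two directions can also bring a revival forward. Since $\Phi(1)\approx0.62$, the amplitude in Theorem 3 passes through zero when $k<0.19$. Since $\Phi(\nu)\to0$ for $\nu\to\infty$, it then returns arbitrarily close to one. This recurrence, a many-body counterpart of that in Ref. [4], occurs at a time of order $\ln N/g$. The usual revival needs $2\pi N/g$.

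We add a rough comparison with Ref. [2], which is not part of the proofs. For the weaker interaction used there, harmonic orbitals give $U\approx5\times10^{-4}$, so $NU/16\approx3\times10^{-4}$. The instanton formula, evaluated by hand, gives $K\approx6\times10^{-4}$ at barrier height $V_L=11$ and $K\approx2\times10^{-4}$ at $V_L=12$. The reported optimum is $V_L=12$. The rule $K\propto NU$ also agrees with the reported shift of the optimum to a lower barrier at stronger interaction.

## VII. Concluding remarks

We have determined how much the transversal direction can accelerate the collapse of Josephson oscillations. In the Rabi regime the following rules hold.

1. No transversal trap, drive, or initial state produces a macroscopic collapse before $(4/NU)[\ln N+O(1)]$.
2. The symmetric double well with $K=NU/16$ attains this time. For a nearly complete collapse, one final quench of the barrier suffices.
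3. Every optimal protocol splits the bosons into two equal groups, in the sense of Theorem 5.
4. The four-well junction collapses in logarithmic time for fixed $0<8K/(NU)<1$. It needs a time at least of order $\sqrt N/g$ above this window, and also for macroscopically fragmented ground states.

We have not treated higher longitudinal bands, corrections in $NU/J$ uniformly in $N$, or the late revival at times of order $1/U$ for $K>0$.

## Appendix A: Proof of Theorem 2

Let $G=\sum_i\tau_i^x\sigma_i^z$. The exact Heisenberg equations for Eq. (5) are

$$
\dot Z=-2KY,\qquad\dot Y=\Big(2K-\frac g4\Big)Z+R,\qquad R=\frac U4\{Z,D_\perp\}+\frac{3U}8\{Q,G\}. \tag{A1}
$$

Put $r^2=\langle Z^2\rangle/N$, so that $r(0)=1$. The quantity $2KD_\perp+U(3Q^2-Z^2)/16$ is conserved. By Eq. (6), its expectation is at most $3g/16$. Together with Eq. (4) for $(X,Y,Z)$, this gives

$$
\langle D_\perp\rangle\le\frac{r^2+3}{4k},\qquad\frac{\langle Y^2\rangle}N\le\Big(\frac1k-1\Big)r^2+\frac3k+2. \tag{A2}
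$$

Equation (A1) implies $|\dot r|\le2K\sqrt{\langle Y^2\rangle/N}$, and hence

$$
\dot r^2\le\frac{g^2}{16}\left[k(1-k)r^2+3k+2k^2\right].
$$

We obtain three bounds:

- For $k<1$, integration gives $r\le\big[1+\sqrt{5/(1-k)}\big]e^{\Gamma t}$.
- For $k>1$, Eq. (A2) and $\langle Y^2\rangle\ge0$ give $r^2\le(3+2k)/(k-1)$.
- For every $k$, $r\le(3+gt)e^{\Gamma t}$. This follows from $\dot r\le\Gamma r+g$ when $k\le2$, and from $r^2\le7$ when $k\ge2$.

Let $Y'=\sum_i\tau_i^z\sigma_i^y$. Then $\dot D=-(U/16)(\{M,M_y\}+\{Z,Y'\})$. Equation (4) bounds both $\langle M_y^2\rangle$ and $\langle Y'^2\rangle$ by $4N(\langle D\rangle+\frac12)$. Therefore

$$
\sqrt{\langle D\rangle+\tfrac12}\le\frac1{\sqrt2}+\frac g8\int_0^t(1+r)\,dt'. \tag{A3}
$$

The third bound on $r$ now gives Eq. (11). For fixed $k>1$, the second gives $1-a\le C(1+gt)^2/N$.

If $FN\ge2$, Eq. (6) gives $k\le1/2$ and $\Gamma\le g/(4\sqrt{FN})$. The first bound then yields $1-a\le(2/N)(1+gte^{\Gamma t})^2$. With $F$ bounded below, this stays under $\delta$ until a time of order $\sqrt N/g$. ∎

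For fixed $k<1$, the same estimates give

$$
\langle D\rangle+\langle D_\perp\rangle\le Ce^{2\Gamma t}, \tag{A4}
$$

with $C$ independent of $N$ and $t$.

## Appendix B: Proof of Theorem 3

Constants in this appendix may depend on $k$, but not on $N$ or $t$.

**Step 1: Gaussian amplification.** Fix $t$ and a real $q$, and set $\alpha=qe^{-\Gamma t}/\sqrt N$. For $0\le t'\le t$, define

$$
Z_{t'}=Z\cosh\Gamma(t-t')-\frac{2K}\Gamma Y\sinh\Gamma(t-t'),\qquad\chi(t')=\langle\Psi(t')|e^{i\alpha Z_{t'}}|\Psi(t')\rangle .
$$

Since $\Gamma^2=2K(g/4-2K)$, the linear terms of Eq. (A1) cancel in the derivative:

$$
\dot\chi=-\frac{2iK\alpha}\Gamma\sinh\Gamma(t-t')\int_0^1\big\langle e^{i\alpha uZ_{t'}}\,R\,e^{i\alpha(1-u)Z_{t'}}\big\rangle\,du. \tag{B1}
$$

With $A=D_\perp+1+M^2/N$, we claim that

$$
|\langle\psi,R\psi'\rangle|\le Cg\,\|A^{1/2}\psi\|\,\|A^{1/2}\psi'\| .
$$

Indeed, $Z$ and $Q$ have norm $N$ and change $D_\perp$ by $\pm1$. The operator $G-M$ commutes with $D_\perp$, and $|G-M|\le2D_\perp$. This controls all terms except $\{Q,M\}$. For that term use $Q^2\le4ND_\perp+2N$ and $M^2\le NA$.

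The exponentials in Eq. (B1) commute with $M$ and rotate $(X,Y,Z)$ by an angle $\vartheta=O(|q|/\sqrt N)$. By Eq. (4), such a rotation raises $\langle D_\perp\rangle$ by at most $N\vartheta^2/4+|\vartheta|\sqrt{N(\langle D_\perp\rangle+1)}$. It thus multiplies $\langle A\rangle$ by at most a constant $C_q$. Using Eq. (A4),

$$
|\chi(t)-\chi(0)|\le C_q\int_0^t\frac{e^{-\Gamma t'}}{\sqrt N}\,g\,e^{2\Gamma t'}dt'\le C_q'\frac{e^{\Gamma t}}{\sqrt N}. \tag{B2}
$$

The initial value is known exactly. We have $Z_0=\varrho\sum_i\tau_i^{\hat e}\sigma_i^z$ for a unit vector $\hat e$, with

$$
\varrho^2=\cosh^2\Gamma t+\frac k{1-k}\sinh^2\Gamma t .
$$

Initially the $\sigma_i^z$ are independent fair signs, independent of the transversal state. Hence $\chi(0)=\cos^N(\alpha\varrho)$. At $t=(\ln N)/(2\Gamma)+s$, we conclude that

$$
\limsup_{N\to\infty}\left|\big\langle e^{iqe^{-\Gamma s}Z/N}\big\rangle-e^{-q^2/[8(1-k)]}\right|\le C_q'e^{\Gamma s}. \tag{B3}
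$$

**Step 2: The limiting states.** Choose a subsequence along which all reduced density matrices converge at $s=0$. By the quantum de Finetti theorem [15], the $p$-body limits are $\int|\varphi\rangle\langle\varphi|^{\otimes p}d\mu(\varphi)$ for a probability measure $\mu$.

For bounded mean-field interactions, such convergence propagates over any fixed positive or negative time $s$, with $\varphi$ replaced by its mean-field evolution $\varphi_s$ [16]. Here the mean-field equation is

$$
i\dot\varphi=\Big[-K\tau^x+\frac g8\big(3\langle\tau^z\rangle\tau^z-\langle\sigma^z\rangle\sigma^z-\langle\tau^z\sigma^z\rangle\tau^z\sigma^z\big)\Big]\varphi .
$$

Modulo a phase, $\varphi_*=|{+},{+}\rangle$ is a fixed point. The linearization there has the eigenvalues $\pm\Gamma$, $\pm i\sqrt{2K(2K+3g/4)}$, and $0$ twice.

Equation (A4) gives

$$
\int\big(1-|\langle\varphi_*,\varphi_s\rangle|^2\big)\,d\mu\le Ce^{2\Gamma s}.
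$$

Multiply this by $e^{-\Gamma s}$ and sum over $s=-1/g,-2/g,\dots$. The sum is finite, so almost every trajectory approaches $\varphi_*$ exponentially as $s\to-\infty$. Such trajectories form the unstable manifold, whose dimension is the number of eigenvalues with positive real part [17]. Here that number is one.

We can find this manifold explicitly. The subspace $\tau^x\sigma^x=1$ is invariant, and on it $\langle\tau^z\rangle=\langle\sigma^z\rangle=0$ and $\sigma^x=\tau^x$. Let $(\bar X,\bar Y,\bar Z)$ be the expectations of $(\tau^x,\tau^y\sigma^z,\tau^z\sigma^z)$. They form a unit vector, obey $d\bar Z/ds=-2K\bar Y$, and conserve the energy $-K\bar X-g\bar Z^2/16$. At the energy of $\varphi_*$,

$$
\bar X=1-\frac{\bar Z^2}{2k},\qquad\Big(\frac{d\bar Z}{ds}\Big)^2=\Gamma^2\bar Z^2\Big[1-\frac{\bar Z^2}{4k(1-k)}\Big].
$$

The solutions that emerge from $\varphi_*$ are labeled by a real number $\zeta$:

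$$
\bar Z=\frac{4\sqrt{k(1-k)}\,u}{1+u^2},\qquad\bar X=1-\frac{8(1-k)u^2}{(1+u^2)^2},\qquad u=\zeta e^{\Gamma s}. \tag{B4}
$$

They fill the one-dimensional unstable manifold. Thus $\mu$ is a distribution of $\zeta$.

**Step 3: Identification.** Along the subsequence, the expectation in Eq. (B3) tends to $\int e^{iqe^{-\Gamma s}\bar Z}d\mu$. Let $s\to-\infty$. By dominated convergence, $4\sqrt{k(1-k)}\,\zeta$ is a centered Gaussian of variance $1/[4(1-k)]$. Therefore

$$
\zeta=\frac{\xi}{8\sqrt k\,(1-k)},\qquad u^2=\nu\xi^2 .
$$

The limit does not depend on the subsequence, so the whole sequence converges. Averaging Eq. (B4) gives Eq. (12). The off-diagonal elements vanish because the density matrix commutes with $\sigma^x$.

Finally, $\Phi=-4\nu I'(\nu)$, where

$$
I(\nu)=\mathbb E\frac1{1+\nu\xi^2}=\sqrt{\frac\pi{2\nu}}\,e^{1/(2\nu)}\operatorname{erfc}\frac1{\sqrt{2\nu}} .
$$

Differentiation gives Eq. (13). ∎

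## Appendix C: Proof of Theorem 5

**Step 1: A growth rate that depends on the configuration.** Let $\mathbf 1$ be the $N\times N$ matrix of ones. For each transversal configuration define

$$
\lambda=\min_{c\in\{0,U/2,U\}}\|w-c\mathbf 1\|\le\frac g2 .
$$

Use the minimizing $c$ in Eq. (8). It now depends on the positions, but it still commutes with $D$ and $M$. For $f(n)=(n+b)^\theta$, with $b\ge2$ and $0<\theta\le1/2$, we claim that

$$
\frac d{dt}\langle f(D)\rangle\le\theta\Big\langle\Big(\frac\lambda2+\frac g{\sqrt b}\Big)f(D)\Big\rangle. \tag{C1}
$$

At fixed positions, the pair term contributes

$$
\frac12\sum_n[f(n+2)-f(n)]\operatorname{Im}\langle\psi_n,B\psi_{n+2}\rangle .
$$

We have $f(n+2)-f(n)\le2\theta f(n)/(n+b)$. Since $\|v\|_2\le g$, the coefficient in Eq. (9) is at most $\frac12(n+b)(\lambda+g/\sqrt b)$. Because $f$ is increasing, this contribution is at most $\frac\theta2\langle(\lambda+g/\sqrt b)f\rangle$.

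The operator $\sum_i\ell_i$ maps $D=n+1$ to $D=n$ with norm at most $\sqrt{N(n+1)}$. Hence $\|[M,f(D)]\|\le2\theta\sqrt N\,b^{\theta-1/2}$. The $M^2$ term therefore contributes at most

$$
\frac U4\|M\Psi\|\,\|[M,f(D)]\|\le\frac{\theta g}{2\sqrt b}\langle f\rangle .
$$

Adding the two contributions proves Eq. (C1).

**Step 2: Optimality forces $\lambda\approx g/2$.** Take $b=\ln N$ and $\gamma=g/4+g/\sqrt b$. By hypothesis, $\gamma t_\delta=\ln N+o(\ln N)$. We can thus choose $\theta\to0$ such that

$$
\theta\ln N\to\infty,\qquad\theta\ln b\to0,\qquad\theta|\gamma t_\delta-\ln N|\to0 .
$$

For $W=(D+b)^\theta e^{-\theta\gamma t}$, Eq. (C1) gives

$$
\frac{d\langle W\rangle}{dt}\le-\theta\Big\langle\Big(\frac g4-\frac\lambda2\Big)W\Big\rangle\le0. \tag{C2}
$$

Replacing $\theta$ by $p\theta$ shows that $\langle W^p\rangle\le b^{p\theta}=1+o(1)$ for each fixed $p$.

At $t_\delta$ we have $\langle D\rangle=\delta N/2$. The event $D\ge N/\ln N$ then has probability at least $\delta/2-o(1)$. By Eq. (C2), $\langle W\rangle\ge\delta/2-o(1)$ throughout $[0,t_\delta]$.

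Fix $\eta'>0$, and let $\mathcal E$ be the event $\lambda\ge(1-\eta')g/2$. Integrating Eq. (C2) bounds the time average of $\langle W1_{\mathcal E^c}\rangle$ by $4b^\theta/(\theta\eta'gt_\delta)$, which tends to zero. Hölder's inequality now bounds the time-averaged probability of $\mathcal E$ from below by $(\delta/2)^{p/(p-1)}-o(1)$. Since $p$ is arbitrary, this probability is at least $\delta/2-o(1)$.

**Step 3: Configurations in $\mathcal E$ are split.** Put $S=2w/U-\mathbf 1$, whose entries lie in $[-1,1]$. On $\mathcal E$, the three matrices $S$ and $S\pm\mathbf 1$ all have norm at least $(1-\eta')N$.

Take a unit eigenvector $e$ with $|e^TSe|\ge(1-\eta')N$, and let $\varepsilon_i$ be the sign of $e_i$. Then $(\sum_i|e_i|)^2\ge(1-\eta')N$, so $\|e-\varepsilon/\sqrt N\|^2\le2\eta'$. For one choice of sign, it follows that

$$
\sum_{i,j}|S_{ij}\mp\varepsilon_i\varepsilon_j|=N^2\mp\varepsilon^TS\varepsilon\le C\sqrt{\eta'}\,N^2 .
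$$

In particular, $\|S\mp\varepsilon\varepsilon^T\|\le C\eta'^{1/4}N$.

Let $m=\sum_i\varepsilon_i/N$. Then $\|\varepsilon\varepsilon^T-\mathbf 1\|=N\sqrt{1-m^2}$, so the lower bound on $\|S\mp\mathbf 1\|$ forces $m^2\le C\eta'^{1/4}$. For small $\eta'$, the lower sign would give $\varepsilon^Tw\varepsilon<0$, contrary to positive semidefiniteness. Choosing $\eta'$ small in terms of $\eta$ completes the proof. ∎
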